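\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\signum}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hyperplane projections of the $\ell_p^n$ balls]{A short proof of the
variance conjecture on hyperplane projections of the $\ell_p^n$ balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52A23, Secondary 60E15}

\begin{abstract}
We give an elementary proof that a random vector $X$, uniformly distributed on
a hyperplane projection of the unit ball of $\ell_p^n$, satisfies
$$
\Var|X|^2\leq C\max_{\xi\in S^{n-1}}\E\langle X,\xi\rangle^2\,\E|X|^2,
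$$
with one constant $C$ for all dimensions, all hyperplanes and all
$1\leq p\leq\infty$. This contains the theorem of Alonso-Guti\'errez and
Bastero, without its factor $\log(1+p)$. The main step is a negative
correlation inequality that comes from the concavity of the square root. The
only result used beyond calculus and basic probability is Khintchine's
inequality.
\end{abstract}

\maketitle

\section{Introduction and notation}

A random vector $X$ in a Euclidean space is called log-concave when the
logarithm of its density is concave, as happens when $X$ is uniformly
distributed on a convex body. If $X$ is centered, we write
$$
\lambda_X^2=\max_{|\xi|=1}\E\langle X,\xi\rangle^2
$$
for the operator norm of its covariance matrix, and we call $X$ isotropic when
this matrix is the identity. The variance conjecture, in the general form
studied in \cite{AB1}, asks for an absolute constant $C$ such that
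\begin{equation}\label{Conjecture}
\Var|X|^2\leq C\lambda_X^2\,\E|X|^2
\end{equation}
for all centered log-concave $X$. Its isotropic case goes back to Anttila, Ball
and Perissinaki \cite{ABP} and to Bobkov and Koldobsky \cite{BK}. It is the
instance $f(x)=|x|^2$ of the Poincar\'e inequality predicted by Kannan,
Lov\'asz and Simonovits \cite{KLS}.

For a long time \eqref{Conjecture} was available only for special families,
such as unconditional bodies \cite{K} and the hyperplane projections of $B_1^n$
and $B_\infty^n$ \cite{AB1}. Here $B_p^n$ is the unit ball of $\ell_p^n$.
Alonso-Guti\'errez and Bastero \cite[Theorem 1.1]{AB2} treated the hyperplane
projections of every $B_p^n$. They obtained \eqref{Conjecture} with constant
$C\log(1+p)$ for $p\leq n$, and with an absolute constant in two cases: when
$p>n$, and when $p\leq n$ and the normal vector lies in a subset of the sphere
of measure greater than $1-2^{-n}$. Their proof uses estimates for Orlicz norms
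and for averages over permutations, and it needs different arguments in the two
ranges of $p$. For the hyperplane orthogonal to $(1,\dots,1)$ and $n$ large in
terms of $p$, Alonso-Guti\'errez and Bernu\'es \cite{ABe} later showed that the
squares of the coordinates are negatively correlated in every orthonormal
basis.

The general problem has since been solved. Klartag and Lehec \cite{KL} settled
the isotropic case by stochastic methods, and Chen and Klartag \cite{CK} found
the sharp constant. Letwin's inequality for quadratic forms
\cite[Theorem 1.2]{L} gives \eqref{Conjecture} with $C=8$. Proofs of the
Kannan--Lov\'asz--Simonovits conjecture itself have also appeared, see
\cite{BKL,BaK}. Among these general arguments, the most direct route to
\eqref{Conjecture} that we know is that of \cite{CK,L}. It relies on the
existence and regularity of solutions to the Monge--Amp\`ere equation for
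moment measures, on the Brascamp--Lieb inequality and on an $H^{-1}$ inequality
for log-concave measures.

The purpose of this note is to prove the following theorem with none of these
tools, by a single argument for all $p$ and all hyperplanes. We denote by $P_H$
the orthogonal projection onto $H$.

\begin{thm}\label{Main}
There is an absolute constant $C$ with the following property. Let $n\geq2$,
$1\leq p\leq\infty$, $\theta\in S^{n-1}$ and $H=\theta^\perp$, and let $X$ be
uniformly distributed on $P_H(B_p^n)$. Then
$$
\Var|X|^2\leq\frac Cn\left(\E|X|^2\right)^2\leq C\lambda_X^2\,\E|X|^2.
$$
\end{thm}

Since $\log(1+p)\geq\log2$ and no direction is excluded, this implies all three
assertions of \cite[Theorem 1.1]{AB2}. The general results above already remove
the logarithm, so our contribution is the proof rather than the statement.

The starting point is the one in \cite{AB2}, which comes from Barthe and Naor
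\cite{BaN}: integrals over the projection are written as integrals against a
product measure with a weight $\psi$. We also take from \cite{AB2} the
comparison of $\psi$ with a square function $\phi$, and the way of estimating
terms that involve only one coordinate or the direction $\theta$. The new step
concerns the terms that involve two coordinates. In \cite{AB2} they are
responsible for the logarithm and for most of the technical work. We show in
Lemma \ref{Negative} that, if $\psi$ is first replaced by $\phi$, they are all
nonpositive and can be discarded. The use of negative correlation of squares to
bound a variance goes back to \cite{ABP}.

Section \ref{Preliminaries} contains a direct derivation of the integral
representation, Section \ref{Estimates} the weighted estimates, and Section
\ref{ProofMain} the proof of Theorem \ref{Main}. The letters $c,C,C_0$ stand
for positive absolute constants, and $c,C$ may change from line to line. The
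notation $a\sim b$ means $ca\leq b\leq Ca$.

\section{Preliminaries}\label{Preliminaries}

In this section and the next, $1\leq p<\infty$ and $K=P_H(B_p^n)$. The norm on
$H$ whose unit ball is $K$ is
$$
\Vert y\Vert_K=\min_{t\in\R}\Vert y+t\theta\Vert_p.
$$
Following Schechtman and Zinn \cite{SZ}, let $G=(g_1,\dots,g_n)$ consist of
independent copies of a random variable $g$ with density proportional to
$e^{-|t|^p}$. The substitution $s=|t|^p$ gives
$\E|g|^\alpha=\Gamma(\frac{\alpha+1}p)/\Gamma(\frac1p)$ for $\alpha\geq0$. As
$\Gamma\sim1$ on $[1,6]$, it follows that
\begin{equation}\label{Moments}
\begin{gathered}
m:=\E g^2=\frac{\Gamma(1+3/p)}{3\,\Gamma(1+1/p)}\sim1,\qquad
\E g^4=\frac{\Gamma(1+5/p)}{5\,\Gamma(1+1/p)}\sim1,\\
\frac{\E|g|^{p+3}}{\E|g|^{p-1}}=\Gamma(1+4/p)\sim1.
\end{gathered}
\end{equation}

We will work with the two weights
$$
\psi(x)=\left|\sum_{i=1}^n\theta_i|x_i|^{p-1}\signum(x_i)\right|,\qquad
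\phi(x)=\left(\sum_{i=1}^n\theta_i^2|x_i|^{2p-2}\right)^{1/2},
$$
and abbreviate $\psi=\psi(G)$, $\phi=\phi(G)$. The signs
$\varepsilon_i=\signum(g_i)$ are independent, uniform on $\{-1,1\}$, and
independent of the moduli $|g_1|,\dots,|g_n|$. We write $\E_\varepsilon$ for
the average over the signs with the moduli fixed. Khintchine's inequality (see
\cite{H}) says that
$$
\left(\E_\varepsilon\left|\sum_{i=1}^n\varepsilon_ia_i\right|^q\right)^{1/q}
\sim|a|\qquad(a\in\R^n,\ 1\leq q\leq8).
$$
Since $\E_\varepsilon\psi^2=\phi^2$, we have in particular
\begin{equation}\label{PsiPhi}
c\,\phi\leq\E_\varepsilon\psi\leq(\E_\varepsilon\psi^2)^{1/2}=\phi.
\end{equation}

The next lemma is a variant of the representation used in \cite{BaN,AB2}. It
keeps the radial variable, so that neither surface measure nor cone measure is
needed. Radial mixtures of this kind are familiar from \cite{BGMN}.

\begin{lemma}\label{Representation}
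Let $X$ be uniformly distributed on $K$, and let $R>0$ be independent of $X$,
with density proportional to $r^{n+p-2}e^{-r^p}$. For every Borel function
$f:H\to[0,\infty)$,
$$
\E f(RX)=\frac{\E[f(P_HG)\,\psi]}{\E\psi}.
$$
\end{lemma}

\begin{proof}
Fix $y\in H$. By convexity of $\Vert\cdot\Vert_p^p$, the locally Lipschitz
function $w(t)=e^{-\Vert y+t\theta\Vert_p^p}$ rises from $0$ to its maximum
$e^{-\Vert y\Vert_K^p}$ and then falls back to $0$. Thus
$\int_\R|w'|=2e^{-\Vert y\Vert_K^p}$, while $|w'(t)|=p\,\psi(y+t\theta)w(t)$
for almost every $t$. Use Fubini's theorem, and then the identity
$e^{-s^p}=\int_s^\infty pr^{p-1}e^{-r^p}dr$, to get
\begin{align*}
\int_{\R^n}f(P_Hx)\psi(x)e^{-\Vert x\Vert_p^p}\,dx
&=\frac2p\int_Hf(y)e^{-\Vert y\Vert_K^p}\,dy\\
&=2\int_0^\infty r^{n+p-2}e^{-r^p}\int_Kf(rx)\,dx\,dr.
\end{align*}
Dividing by the same identity for $f=1$ proves the lemma.
\end{proof}

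\section{Probabilistic estimates}\label{Estimates}

Put $h_i=g_i^2-m$, so that $\E h_i=0$. The following lemma is the key to the
proof. It uses the classical four-point argument for functions whose mixed
second derivative has a fixed sign (compare \cite{Lo}).

\begin{lemma}\label{Negative}
If $i\neq j$, then $\E[h_ih_j\phi]\leq0$.
\end{lemma}

\begin{proof}
Write $\phi=\sqrt{a+u+v}$, where $u=\theta_i^2|g_i|^{2p-2}$,
$v=\theta_j^2|g_j|^{2p-2}$, and $a\geq0$ depends only on the other coordinates.
Let $u_0=\theta_i^2m^{p-1}$ and $v_0=\theta_j^2m^{p-1}$. Then
\begin{equation}\label{Signs}
h_i(u-u_0)\geq0,\qquad h_j(v-v_0)\geq0.
\end{equation}
Consider
\begin{align*}
\Delta&=\sqrt{a+u+v}-\sqrt{a+u_0+v}-\sqrt{a+u+v_0}+\sqrt{a+u_0+v_0}\\
&=-\frac14\int_{u_0}^u\int_{v_0}^v(a+s+t)^{-3/2}\,dt\,ds.
\end{align*}
By \eqref{Signs}, $h_ih_j\Delta\leq0$ pointwise. Each of the last three square
roots in $\Delta$ is free of $g_i$ or free of $g_j$, so its product with
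$h_ih_j$ has mean zero. Hence $\E[h_ih_j\phi]=\E[h_ih_j\Delta]\leq0$.
\end{proof}

\begin{lemma}\label{OneCoordinate}
For every $i$, $\E[g_i^4\phi]\leq C\,\E\phi$.
\end{lemma}

\begin{proof}
Let $\phi_i=(\sum_{k\neq i}\theta_k^2|g_k|^{2p-2})^{1/2}$, which is independent
of $g_i$. We have $\phi\leq|\theta_i||g_i|^{p-1}+\phi_i$, and each of the two
summands is at most $\phi$. By \eqref{Moments},
$$
\E[g_i^4\phi]\leq|\theta_i|\,\E|g|^{p+3}+\E g^4\,\E\phi_i
\leq C\left(|\theta_i|\,\E|g|^{p-1}+\E\phi_i\right)\leq2C\,\E\phi.\qedhere
$$
\end{proof}

\begin{proposition}\label{Shell}
We have $\E\left[(|P_HG|^2-nm)^2\,\psi\right]\leq C_0\,n\,\E\psi$.
\end{proposition}

\begin{proof}
Write $|P_HG|^2-nm=T-L^2$, with $T=\sum_ih_i$ and $L=\langle G,\theta\rangle$.
Since $T$ does not depend on the signs, \eqref{PsiPhi} and the two lemmas give
$$
\E[T^2\psi]\leq\E[T^2\phi]\leq\sum_{i=1}^n\E[h_i^2\phi]
\leq\sum_{i=1}^n\E[(g_i^4+m^2)\phi]\leq Cn\,\E\phi.
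$$
For $L$ we apply the inequalities of Cauchy--Schwarz, Khintchine and Jensen, in
this order, recalling that $\sum_i\theta_i^2=1$:
$$
\E_\varepsilon[L^4\psi]\leq(\E_\varepsilon L^8)^{1/2}\phi
\leq C\left(\sum_{i=1}^n\theta_i^2g_i^2\right)^2\phi
\leq C\sum_{i=1}^n\theta_i^2g_i^4\,\phi.
$$
Thus $\E[L^4\psi]\leq C\,\E\phi$ by Lemma \ref{OneCoordinate}. The proposition
follows, because $(T-L^2)^2\leq2T^2+2L^4$ and $\E\phi\leq C\,\E\psi$ by
\eqref{PsiPhi}.
\end{proof}

\begin{rmk}
In \cite{AB2} the weight is separated from the sum of squares by H\"older's
inequality. This brings in the ratio $\E\psi^2/(\E\psi)^2$, which is of order
$p$ when $\theta$ is a coordinate vector, and it makes precise lower bounds for
$\E\psi$ necessary. In the argument above the size of $\E\psi$ plays no role.
\end{rmk}

\section{The variance conjecture on hyperplane projections of
$B_p^n$}\label{ProofMain}

\begin{proof}[Proof of Theorem \ref{Main}]
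The second inequality holds because $\E|X|^2$ is the trace of the covariance
matrix of $X$, and so is at most $n\lambda_X^2$. For the first one we may
assume $p<\infty$. Indeed, $B_p^n\subseteq B_\infty^n\subseteq n^{1/p}B_p^n$,
so the moments of $|X|$ converge, as $p\to\infty$, to those for $p=\infty$.

Let $R$ be as in Lemma \ref{Representation} and put $b=\E R^2$. Jensen's
inequality in the variable $R$, followed by Lemma \ref{Representation} and
Proposition \ref{Shell}, yields
\begin{equation}\label{Final}
\begin{split}
b^2\Var|X|^2+\left(b\,\E|X|^2-nm\right)^2&=\E\left(b|X|^2-nm\right)^2\\
&\leq\E\left(|RX|^2-nm\right)^2\leq C_0n.
\end{split}
\end{equation}
By \eqref{Moments} there is an absolute constant $n_0$ with
$n_0\geq4C_0/m^2$ for every $p$. If $n\geq n_0$, then $\sqrt{C_0n}\leq nm/2$.
So \eqref{Final} gives both $b^2\Var|X|^2\leq C_0n$ and $b\,\E|X|^2\geq nm/2$,
and therefore
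$$
\frac{\Var|X|^2}{(\E|X|^2)^2}\leq\frac{4C_0}{m^2n}\leq\frac{n_0}n.
$$

If $n<n_0$, a crude bound is enough. Projecting the inclusions
$n^{-1/2}B_2^n\subseteq B_p^n\subseteq n^{1/2}B_2^n$ onto $H$ shows that
$\Vert X\Vert_K^2/n\leq|X|^2\leq n$. Since
$\Pro(\Vert X\Vert_K\leq t)=t^{n-1}$ for $0\leq t\leq1$, we have
$\E\Vert X\Vert_K^2=\frac{n-1}{n+1}\geq\frac13$. Hence
$$
\Var|X|^2\leq n^2\leq9n^4\left(\E|X|^2\right)^2
\leq\frac{9n_0^5}n\left(\E|X|^2\right)^2.\qedhere
$$
\end{proof}

\end{document}
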